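# One blocker per precoloring: a short proof of the Jansen–Kratsch kernel for graph coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Kratsch proved that $q$-Coloring has a kernel with $O(k^{qg})$ vertices when $k$ is the vertex-deletion distance to a hereditary class with $g$-vertex no-certificates for list coloring. Their kernel preserves small subgraphs, with their attachments, up to isomorphism. We give a kernel that is defined in one sentence and proved correct in one paragraph: for each small precoloring that cannot be extended, keep one vertex set that blocks it. The same viewpoint gives a smaller exponent, a way to avoid the brute-force subgraph search, and a single proof of their two lower bounds on the exponent.

## 1. The theorem and its history

Fix positive integers $q$ and $g$, and write $[q]=\{1,\dots,q\}$. A *list instance* $(H,L)$ over $[q]$ is a graph $H$ with a list $L(v)\subseteq[q]$ at each vertex. It is a *no-instance* if $H$ has no proper coloring in which every vertex takes a color from its list.

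A graph class $\mathcal F$ is *hereditary* if it is closed under taking induced subgraphs. It has *$g$-vertex no-certificates* if every no-instance $(H,L)$ over $[q]$ with $H\in\mathcal F$ has a set of at most $g$ vertices that induces a no-instance. The number $g$ may depend arbitrarily on $q$.

In *$q$-Coloring on $\mathcal F+k\mathrm v$ graphs*, the input is an $n$-vertex graph $G$ and a set $X$ of $k$ vertices with $G-X\in\mathcal F$. The question is whether $G$ is $q$-colorable. A *kernel* is a polynomial-time algorithm that returns an equivalent instance whose size is bounded by a function of $k$.

**Theorem 1** (Jansen and Kratsch [1, Theorem 1]). *If $\mathcal F$ is hereditary and has $g$-vertex no-certificates, then $q$-Coloring on $\mathcal F+k\mathrm v$ graphs has a kernel with $O(k^{qg})$ vertices.*

**Previous work.** The only proof of Theorem 1 that I know is the original one, and recent work still quotes the theorem in this form [6]. Jaffke and Jansen [2] adapted its method, including the isomorphism matching, to a branching algorithm.

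Better exponents are known for particular classes, for $q\ge3$:

- $q-1$ for edgeless graphs, by Jansen and Pieterse [3];
- $2q-3$ for graphs of maximum degree one, by Haviv and Rabinovich [4];
- $\lfloor (q+1)^2/4\rfloor$ for disjoint unions of cliques, by Schalken (see [5]). Haviv [5] proved this conditionally optimal for $q\ge4$.

The first two results use low-degree polynomials. None of the three covers a general class $\mathcal F$.

**What is new.** Section 2 is a simpler proof of Theorem 1 at full strength, and it uses no outside result. Section 3 says which parts of the original argument it removes and which it retains. Section 4 contains strengthenings that are not needed for Theorem 1.

## 2. Proof of Theorem 1

Let $W=V(G)\setminus X$. A *precoloring* is a map $p$ from a subset of $X$ to $[q]$, and its *size* is the number of vertices it colors. It leaves each $v\in W$ the list

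$$L_p(v)=[q]\setminus\{p(x): x\in N(v)\cap\operatorname{dom}p\}.$$

A set $S\subseteq W$ *blocks* $p$ if $(G[S],L_p)$ is a no-instance.

> **The kernel.** For every precoloring $p$ of size at most $qg$ that is blocked by a set of at most $g$ vertices, choose one such set $S_p$, and output $(G',X)$, where $G'$ is the subgraph induced by $X$ and the chosen sets.

**Size and time.** Each of these precolorings is a set of at most $qg$ pairs from $X\times[q]$, so there are at most $(qk+1)^{qg}$ of them. Hence $G'$ has at most $k+g(qk+1)^{qg}=O(k^{qg})$ vertices. Trying all $O(n^g)$ sets, each with at most $q^g$ colorings, takes polynomial time. By heredity, $G'-X\in\mathcal F$.

**Correctness.** If $G$ is $q$-colorable, so is its subgraph $G'$. Conversely, let $c$ be a proper $q$-coloring of $G'$ and let $f=c|_X$. If $W$ does not block $f$, then $f$ extends to a proper $q$-coloring of $G$ and we are done. Otherwise, since $G[W]\in\mathcal F$, some set $S$ of at most $g$ vertices blocks $f$. For each $v\in S$ and each color that $f$ uses on $N(v)\cap X$, pick one neighbor of $v$ in $X$ with that color. Let $p$ be the restriction of $f$ to the picked vertices. Then $p$ has size at most $qg$, and $S$ blocks $p$ because $L_p=L_f$ on $S$. So $G'$ contains a set $S_p$ that blocks $p$. But $c$ is proper and extends $p$, so it colors $S_p$ from the lists $L_p$, a contradiction. ∎

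**Remark.** If the input has lists $\Lambda(v)\subseteq[q]$, replace $[q]$ by $\Lambda(v)$ in the definition of $L_p(v)$. The same proof then gives the kernel for $q$-List Coloring [1, Corollary 2], for which the original paper uses a further reduction.

## 3. Comparison with the original proof

The algorithm of [1] enumerates every graph $H$ on $t\le g$ vertices and every tuple $(A_1,\dots,A_t)$ of subsets of $X$ of size at most $q$. For each such pattern it keeps one induced copy of $H$ whose $i$-th vertex is adjacent to all of $A_i$, if there is one. Its correctness proof has five steps.

1. Find a small no-certificate.
2. Pick neighbors that account for the colors missing from its lists.
3. Encode the certificate and these neighbors as a pattern, and locate the retained isomorphic copy.
4. Check that each color missing at a vertex of the certificate occurs next to the corresponding vertex of the copy.
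5. Pull the coloring of the copy back through the isomorphism to color the certificate.

Section 2 retains steps 1 and 2, which are due to Jansen and Kratsch. Their outcome, a small precoloring that cannot be extended, is explicit in [2].

The change is to use that precoloring itself to decide what to keep. The old proof must show that the retained set can stand in for $S$, because only $S$ is known to be uncolorable. Our $S_p$ is uncolorable by definition, so the contradiction occurs inside $G'$, and **$S$ and $S_p$ are never compared**. This removes the enumeration of graphs, the tuples of neighborhoods, the isomorphisms, and steps 3–5.

The two kernels therefore preserve different things. For example, let $q=3$ and $g\ge2$, and let $p$ give three vertices $x,y,z$ distinct colors. A vertex adjacent to all three blocks $p$. So does an edge whose ends are both adjacent to $x$ and $y$. Our kernel may use either as $S_p$, although neither matches the pattern of the other.

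Organizing a kernel around small partial solutions on $X$ has a precedent in the chunks and blocking sets used for Vertex Cover [7, 8].

## 4. Further consequences

### 4.1 Avoiding the subgraph search

Any small blocker will do, so we can find one with a decision algorithm for list coloring.

**Proposition 2.** *In the setting of Theorem 1, suppose list instances over $[q]$ on $\mathcal F$ can be decided in time $T(n)\ge n^2$, with $T$ nondecreasing. Then the kernel can be computed in time $O\big((qk+1)^{qg}\,n\,T(n)\big)$.*

*Proof.* For each $p$, test whether $W$ blocks $p$. If it does not, no subset does. If it does, scan $W$ once and discard each vertex whose removal leaves a set that still blocks $p$. All tested graphs lie in $\mathcal F$ by heredity. Supersets of blockers are blockers, so the final set is an inclusion-minimal blocker. It therefore has at most $g$ vertices. ∎

### 4.2 A smaller exponent and a converse

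The exponent in Section 2 counts the missing colors that need a witness. Following [2], call $\sum_v(q-|L(v)|)$ the *deficiency* of a list instance over $[q]$. Call a no-instance *maximal* if adding any one missing color to any one list makes it colorable. Every no-instance can be made maximal by enlarging its lists.

Let $h(q)$ be the supremum of the deficiencies of maximal no-instances over $[q]$ on graphs in $\mathcal F$. We assume that $\mathcal F$ contains a graph with at least one vertex.

**Theorem 3.**

**(a)** *In the setting of Theorem 1, we have $h(q)\le\max\{q,(q-1)g\}$, and there is a kernel with $O(k^{h(q)})$ vertices. If also $q\ge2$ and $\mathcal F$ is closed under disjoint union, there is a kernel with $O(k^{h(q)}\log k)$ bits.*

**(b)** *Let $\mathcal F$ be closed under disjoint union, and let $t$ be an integer with $3\le t\le h(q-1)$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $q$-Coloring on $\mathcal F+k\mathrm v$ graphs has no kernel with $O(k^{t-\varepsilon})$ bits for any $\varepsilon>0$.*

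When both parts apply, the optimal exponent of the bit size thus lies between $h(q-1)$ and $h(q)$, under the same complexity assumption. The general upper bound on this exponent in [1] is $2qg$.

*Proof of (a).* In a maximal no-instance, every vertex outside a given no-certificate has a full list. If some list is empty, that vertex alone is a certificate and the deficiency is $q$. Otherwise at most $g$ vertices miss a color, and each misses at most $q-1$. This proves the bound on $h(q)$.

Run the kernel with the constant $h(q)$ in place of $qg$. In the correctness proof, only the choice of $p$ changes. If $W$ blocks $f$, enlarge $L_f$ to obtain a maximal no-instance $(G[W],L^*)$. For each pair $(v,i)$ with $i\in[q]\setminus L^*(v)$, pick a neighbor $x\in X$ of $v$ with $f(x)=i$. The restriction $p$ of $f$ to these vertices has size at most $h(q)$, and $L_p(v)\subseteq L^*(v)$ for all $v$. So $W$ blocks $p$, and hence so does a set of at most $g$ vertices. Thus $S_p$ was chosen, which gives the same contradiction.

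Now suppose that $q\ge2$ and $\mathcal F$ is closed under disjoint union. Start with $G[X]$ and add a separate copy of each $G[S_p]$, joined as in $G$ to $\operatorname{dom}p$ and to nothing else. Deleting $X$ leaves a graph in $\mathcal F$. A coloring of $G$ colors the new graph, with each copied vertex taking the color of its original. The converse holds as before, because the copy of $S_p$ still blocks $p$.

Each copy adds $O(1)$ vertices and edges. A single vertex with an empty list shows that $h(q)\ge q\ge2$, so $G[X]$ has at most $k^{h(q)}$ edges. The output therefore has $O(k^{h(q)})$ vertices and edges, which gives the bound on bits. ∎

Part (b) adapts the reduction in [1, Theorem 4]; see [5] for related reductions. Like the original, it uses the following theorem of Dell and van Melkebeek [9]:

> For $r\ge3$ and $\varepsilon>0$, no polynomial-time algorithm maps $r$-CNF-SAT instances on $N$ variables to equivalent instances of any fixed problem with $O(N^{r-\varepsilon})$ bits, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

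*Proof of (b).* Fix a maximal no-instance $(H,L)$ over $[q-1]$ with $H\in\mathcal F$ and deficiency $r\ge t$. Let $(v_1,i_1),\dots,(v_r,i_r)$ be all the pairs with $i_s\in[q-1]\setminus L(v_s)$. Take an $r$-CNF formula on $N$ variables, repeating literals if necessary so that every clause has exactly $r$ of them. Build $G$ as follows.

- Take a clique $z_1,\dots,z_q$.
- For each literal $\ell$ and each $i\in[q-1]$, add a vertex $x_{\ell,i}$ adjacent to every $z_j$ with $j\notin\{i,q\}$. Join $x_{\ell,i}$ to $x_{\neg\ell,j}$ for all $i,j\in[q-1]$.
- For each clause $\ell_1\vee\dots\vee\ell_r$, add a copy of $H$ and join all its vertices to $z_q$. For each $s$, join its vertex $v_s$ to $x_{\ell_s,i_s}$.

The vertices from the first two items form a set $X$ of size $q+2(q-1)N$, and $G-X\in\mathcal F$.

Suppose the formula has a satisfying assignment. Give $z_j$ color $j$. Give $x_{\ell,i}$ color $q$ if $\ell$ is true, and color $i$ otherwise. This properly colors $G[X]$. In the copy of $H$ for a clause, each vertex $v$ can still use every color of $L(v)$. Some literal $\ell_s$ of the clause is true, so $v_s$ can also use $i_s$. By maximality, the copy can be colored.

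Conversely, take a proper $q$-coloring of $G$, and rename the colors so that $z_j$ has color $j$. Call $\ell$ *selected* if some $x_{\ell,i}$ has color $q$. Complementary literals are never both selected, so some assignment makes all selected literals true. If a clause had no selected literal, each of its vertices $x_{\ell_s,i_s}$ would have color $i_s$. Its copy of $H$ would then be colored from $L$, which is impossible. So the assignment satisfies the formula.

A kernel with $O(k^{t-\varepsilon})$ bits would therefore compress $r$-CNF-SAT to $O(N^{r-\varepsilon})$ bits. ∎

Part (b) contains both exponent lower bounds of [1], which are proved there by separate reductions.

- **Vertex cover [1, Theorem 3].** For edgeless graphs, one vertex with an empty list gives $h(q-1)\ge q-1$. This excludes kernels with $O(k^{q-1-\varepsilon})$ bits for $q\ge4$.
- **Irreducible instances [1, Theorem 4].** Let $(H,L)$ be a no-instance over $[q-2]$, with $H\in\mathcal F$ on $t\ge3$ vertices, that becomes colorable when any vertex is deleted. Enlarge it to a maximal no-instance over $[q-1]$. No vertex $v$ gains the color $q-1$, since we could then give $v$ that color and color $H-v$ from $L$. So $h(q-1)\ge t$, which excludes kernels with $O(k^{t-\varepsilon})$ bits.

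Part (a) is not optimal for every class. For edgeless graphs and graphs of maximum degree one it gives the exponents $q$ and $2q-2$, each one more than the specialized algebraic kernels of [3, 4].
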